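\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alb}{\operatorname{Alb}}

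\title[Essential dimensions of iterates]{Essential dimensions of iterated endomorphisms of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a surjective endomorphism of an $n$-dimensional abelian variety $A$ in characteristic zero. Luo, Oguiso and Zhang proved that some iterate of $f$ is incompressible if $f$ is $q$-polarized and all subtori of $A$ are preperiodic up to translation. Without either hypothesis, we compute the essential dimension of $f^s$ for every $s\geq 2n\lceil\log_2(n+1)\rceil$. This gives a necessary and sufficient condition for an incompressible iterate to exist. Under their hypotheses, we show that $f^n$ is already incompressible when $q\geq 3$, and that $f^{n+1}$ is when $q=2$. The exponent $n$ cannot be lowered, even for simple abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

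All varieties are defined over an algebraically closed field $\kk$ of characteristic zero.

\medskip

The \emph{essential dimension} $\ed(f)$ of a generically finite dominant map $f\colon X\dashrightarrow Y$, introduced by Buhler and Reichstein \cite{BR97}, is the least $d$ for which $f$ arises birationally by base change from a map between $d$-dimensional varieties. One calls $f$ \emph{incompressible} when $\ed(f)=\dim(X)$. Koll\'ar and Zhuang showed that multiplication by $m\geq2$ on an abelian variety is incompressible, and they computed the essential dimension of every isogeny of an $n$-dimensional abelian variety whose degree is prime to $n!$ \cite[Theorem~1, Corollary~3]{KZ}.

An endomorphism $f$ of a projective variety is \emph{$q$-polarized}, for an integer $q\geq 2$, if $f^*L\sim qL$ for some ample divisor $L$. Koll\'ar and Zhuang asked whether such maps are always incompressible \cite[Question~19]{KZ}. Luo, Oguiso and Zhang found counterexamples, including some with no incompressible iterate, and proved the following positive result. Here a \emph{subtorus} is an abelian subvariety.

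\begin{theorem}[{\cite[Theorem~1.4]{LOZ}}]\label{thm:LOZ}
A polarized endomorphism $f$ of an abelian variety has an incompressible iterate, provided that all subtori are $f$-preperiodic up to translation.
\end{theorem}

Their proof first replaces $f$ by an iterate that stabilizes all subtori. It then requires a further iterate, whose order depends on the degree of a polarization and on a Jordan constant coming from the boundedness of Fano varieties. Subsequent work treats ruled surfaces \cite{FLZ} and Galois self-covers of projective spaces \cite{LZ}.

In this paper we determine the essential dimension of large iterates with no hypothesis on $f$, and we find the optimal exponent in Theorem~\ref{thm:LOZ} for every $q\geq3$. Translations do not affect these problems (Lemma~\ref{lem:facts}), so we may take $f$ to be a self-isogeny of an abelian variety $A$.

Put $\Ker(f^\infty)=\bigcup_{s\geq1}\Ker(f^s)$. For a subtorus $B$ and a prime $p$, the $p$-primary part of $B\cap\Ker(f^\infty)$ is the direct sum of a finite group and $(\Q_p/\Z_p)^{r_p(B)}$, for a unique integer $r_p(B)\geq 0$. It is zero unless $p\mid\deg(f)$. Define
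\[
r(B)=\max_p r_p(B),\qquad e(f)=\min_B\{\dim(A/B)+r(B)\},
\]
where $B$ runs over all subtori, including $0$ and $A$.

\begin{theorem}\label{thm:formula}
Let $f$ be a self-isogeny of an $n$-dimensional abelian variety $A$ with $\deg(f)>1$, and let $\ell$ be the least prime factor of $\deg(f)$. Then $\ed(f^s)\leq e(f)$ for all $s\geq1$, and
\[
\ed(f^s)=e(f)\qquad\text{for all }s\geq 2n\lceil\log_\ell(n+1)\rceil .
\]
In particular, $f$ has an incompressible iterate if and only if $r(B)\geq\dim(B)$ for every subtorus $B$.
\end{theorem}

Although $A$ may have infinitely many subtori, $e(f)$ is given by a finite formula in terms of reduced characteristic polynomials (Theorem~\ref{thm:closed}). Here are two special cases. For a monic $P\in\Z[x]$, let $\nu(P)$ be the maximum over all primes $p$ of the multiplicity of $0$ as a root of $P\bmod p$.

\begin{corollary}\label{cor:special}
Let $f$ be a self-isogeny of an $n$-dimensional abelian variety $A$.
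\begin{enumerate}
\item If $A$ is simple and $P$ is the characteristic polynomial of $f$ (of degree $2n$), then $e(f)=\min\{n,\nu(P)\}$.
\item If $A=E^n$ for an elliptic curve $E$, and $f$ is given by an integer matrix with characteristic polynomial $P$ (of degree $n$), then $e(f)=\nu(P)$.
\end{enumerate}
\end{corollary}

Our second result is a sharp form of Theorem~\ref{thm:LOZ}. The bound depends neither on the polarization nor on the periods of the subtori.

\begin{theorem}\label{thm:sharp}
Let $f$ be a $q$-polarized endomorphism of an $n$-dimensional abelian variety, all of whose subtori are $f$-preperiodic up to translation. Then
\[
\ed(f^s)\geq\min\{s,n\}
\]
for every $s\geq1$ with $(q,s)\neq(2,n)$. In particular, $f^n$ is incompressible if $q\geq3$, and $f^{n+1}$ is incompressible if $q=2$. If all subtori are $f$-stable up to translation, then $f^n$ is incompressible for $q=2$ as well.
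\end{theorem}

The last assertion applies to simple abelian varieties, and more generally to those without repeated isogeny factors. The inequality is attained for all $n$, $q$ and $s$ in its range (Example~\ref{ex:shift}). It is also attained on simple abelian varieties of every dimension (Example~\ref{ex:simple}). This answers \cite[Questions~6.1 and~6.2]{LOZ} negatively; see also Remark~\ref{rem:LOZ}. For $q=2$ in general, we do not know whether the best exponent is $n$ or $n+1$.

Without the hypothesis on subtori, at most half of the dimension can be lost.

\begin{theorem}\label{thm:half}
Every polarized endomorphism $f$ of an $n$-dimensional abelian variety satisfies $\ed(f^s)\geq\frac12\min\{s,n\}$ for all $s\geq1$. The values of $e(f)$ for polarized self-isogenies in dimension $n$ are exactly the integers in $[n/2,n]$.
\end{theorem}

As in \cite{LOZ}, our starting point is the reduction by Koll\'ar and Zhuang to actions of the groups $B\cap\Ker(f^s)$ on rationally connected varieties. In place of the Jordan property we use a congruence for Euler characteristics (Proposition~\ref{prop:RC}). The main difficulty in Theorem~\ref{thm:sharp} is that $B$ need not be stable under $f^s$, so that even the order of $B\cap\Ker(f^s)$ is unknown. We construct one $f$-stable subspace of $H_1(A,\C)$ of dimension $n$ that contains half of the homology of every periodic subtorus. We then estimate $p$-adically the minors of $f^s$ on that subspace.

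Finally, the lifting result \cite[Proposition~1.10]{LOZ} carries our bounds over to non-uniruled varieties. In particular, \cite[Question~6.8]{LOZ} has an affirmative answer for them, with exponent at most $n+1$.

\begin{corollary}\label{cor:nonuniruled}
Let $f$ be a $q$-polarized endomorphism of a non-uniruled normal projective variety $X$ of dimension $n$. Then $\ed(f^s)\geq\frac12\min\{s,n\}$. If every subvariety containing a Zariski dense set of preperiodic points is preperiodic, then $\ed(f^s)\geq\min\{s,n\}$ whenever $(q,s)\neq(2,n)$.
\end{corollary}

\section{Preliminary results}

The \emph{rank} of a finite abelian group is its minimal number of generators.

\begin{lemma}\label{lem:facts}
Let $A$ be an abelian variety.
\begin{enumerate}
\item If $\alpha\colon A\to A'$ is an isogeny with kernel $G$, then $\ed(\alpha)$ is the least transcendence degree of a $G$-stable field $\kk\subseteq K\subseteq\kk(A)$ on which $G$ acts faithfully. Hence $\ed(f^s)$ is non-decreasing in $s$ for a self-isogeny $f$.
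\item Write a surjective endomorphism $f$ of $A$ as a self-isogeny $f_0$ followed by a translation. Then $\ed(f^s)=\ed(f_0^s)$. A subtorus is $f$-preperiodic up to translation if and only if it is $f_0$-periodic.
\item Let $\kk=\C$ and let $q\geq2$ be an integer. Then $f$ is $q$-polarized if and only if its action on $H_1(A,\C)$ is diagonalizable and every eigenvalue $\lambda$ satisfies $\lambda\bar\lambda=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[Lemma~2.2]{BR97}, and for (3) see \cite[Definition~2.3 and Lemma~2.5]{LOZ}. For (2), the maps $f^s$ and $f_0^s$ differ by a translation. Moreover $f_0$ is bijective on the Lie algebra, so it acts injectively on the set of subtori.
\end{proof}

The next result is contained in the proofs of \cite[Theorem~2 and Corollary~3]{KZ}. We recall how it follows from \cite[Corollary~7]{KZ}, which states: if $A\dashrightarrow Y$ is a dominant map with connected general fibers from an abelian variety to a smooth projective variety, then $Y\to\Alb(Y)$ is surjective with rationally connected general fibers.

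\begin{theorem}[Koll\'ar--Zhuang]\label{thm:KZ}
Let $\alpha\colon A\to A'$ be an isogeny with kernel $G$.
\begin{enumerate}
\item Every subtorus $B$ satisfies $\ed(\alpha)\leq\dim(A/B)+\rank(B\cap G)$.
\item There are a subtorus $B$ and a smooth projective rationally connected variety $F$ with a faithful action of $B\cap G$, such that $\ed(\alpha)=\dim(A/B)+\dim(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $r=\rank(B\cap G)$. Choose $r$ characters of $G$ whose restrictions generate the dual of $B\cap G$, and nonzero eigenfunctions $\varphi_1,\dots,\varphi_r\in\kk(A)$ for them. Then $G$ acts faithfully on $\kk(A/B)(\varphi_1,\dots,\varphi_r)$.

(2) Take $K$ of minimal transcendence degree as in Lemma~\ref{lem:facts}(1), and replace it by its algebraic closure in $\kk(A)$. Let $Y$ be a smooth projective $G$-equivariant model of $K$. By the result just quoted, $\kk(\Alb(Y))$ is a subfield of $\kk(A)$ that is algebraically closed in it. So $A\to\Alb(Y)$ is the quotient by a subtorus $B$. The group $B\cap G$ acts trivially on $A/B$ and faithfully on $Y$. It therefore acts faithfully on a general fiber $F$ of $Y\to A/B$.
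\end{proof}

\begin{definition}
If the $p$-primary part of a finite abelian group $G$ is $\bigoplus_{i=1}^r\Z/m_i\Z$, put
\[
c_p(G)=\sum_{i=1}^r\Big(1-\frac1{m_i}\Big).
\]
\end{definition}

This is the \emph{complexity} of the $p$-primary part in the sense of Loginov. He asked whether the complexity of a finite abelian group acting faithfully on a rationally connected variety is at most the dimension, and proved this in dimension at most three \cite[Theorem~1.2, Question~1.8]{Log}. For elementary abelian $p$-groups it is \cite[Corollary~11]{KZ}, which builds on \cite{Hau19}. We need the inequality for $p$-groups as a tool, so we include a proof. It combines the usual eigensheaf decomposition of a Kummer cover (cf.\ \cite[\S3]{EV92}) with an argument of Chevalley--Warning type.

\begin{proposition}\label{prop:RC}
If a finite abelian group $G$ acts faithfully on a smooth projective rationally connected variety $F$, then $c_p(G)\leq\dim(F)$ for every prime $p$.
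\end{proposition}

\begin{proof}
We may assume that $G=\bigoplus_{i=1}^r\Z/m_i\Z$ is a nontrivial $p$-group. Put $M=\max_i m_i$ and $I=\prod_i\{0,\dots,m_i-1\}$. By Kummer theory there are eigenfunctions $\varphi_i$ with $a_i:=\varphi_i^{m_i}\in\kk(F)^G$ such that
\[
\kk(F)=\bigoplus_{x\in I}\kk(F)^G\cdot\varphi^x,\qquad \varphi^x=\varphi_1^{x_1}\cdots\varphi_r^{x_r},
\]
is the decomposition into eigenspaces. Choose a smooth projective model $X$ of $\kk(F)^G$ on which $\operatorname{div}(a_i)=\sum_{j=1}^N b_{ij}D_j$, where $\sum_jD_j$ has simple normal crossings.

Let $\pi\colon F'\to X$ be the normalization of $X$ in $\kk(F)$. It is \'etale outside $\sum_jD_j$. By Abhyankar's lemma $F'$ has quotient singularities, and these are rational \cite[Proposition~5.15]{KM98}. Hence $\chi(\cO_{F'})=\chi(\cO_F)=1$.

Set $y_j(x)=\sum_ib_{ij}x_iM/m_i\in\Z$, so that $(\varphi^x)^M$ has divisor $\sum_jy_j(x)D_j$ on $X$. For $h\in\kk(X)$, the function $h\varphi^x$ is integral over an open subset of $X$ exactly when its $M$-th power is regular there. Therefore
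\[
\pi_*\cO_{F'}\cong\bigoplus_{x\in I}\cO_X\Big(\sum_j\lfloor y_j(x)/M\rfloor D_j\Big).
\]
By Riemann--Roch, $\chi(\cO_X(\sum_jk_jD_j))$ is an integer-valued polynomial in the $k_j$ of degree at most $\dim(F)$. It is thus an integral combination of the products $\prod_j\binom{k_j}{d_j}$ with $\sum_jd_j\leq\dim(F)$. Since $\chi(\cO_{F'})=1$, some such $(d_j)$ satisfies
\begin{equation}\label{eq:sum}
\sum_{x\in I}\ \prod_j\binom{\lfloor y_j(x)/M\rfloor}{d_j}\not\equiv0\pmod p .
\end{equation}

For $y\in\Z$ we have $(1+z)^y=(1+z^M)^{\lfloor y/M\rfloor}(1+z)^{y'}$ in $\F_p[[z]]$, with $0\leq y'<M$. So the coefficient of $z^{Md}$ in $(1+z)^y$ is $\binom{\lfloor y/M\rfloor}{d}$, as in Lucas' theorem. Put $U_i=\prod_j(1+z_j^{M/m_i})^{b_{ij}}\in\F_p[[z_1,\dots,z_N]]$. Modulo $p$, the sum in \eqref{eq:sum} is then the coefficient of $\prod_jz_j^{Md_j}$ in
\[
\sum_{x\in I}\prod_j(1+z_j)^{y_j(x)}=\prod_i(1+U_i+\dots+U_i^{m_i-1})=\prod_i(U_i-1)^{m_i-1}.
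\]
Every monomial of the last series has degree at least $\sum_i(m_i-1)M/m_i=Mc_p(G)$. Hence $c_p(G)\leq\sum_jd_j\leq\dim(F)$.
\end{proof}

Together with Theorem~\ref{thm:KZ}(2), this gives the lower bound that we shall use.

\begin{corollary}\label{cor:lower}
For every isogeny $\alpha\colon A\to A'$ there is a subtorus $B$ such that
\[
\ed(\alpha)\geq\dim(A/B)+\lceil c_p(G)\rceil
\]
for all subgroups $G\subseteq B\cap\Ker(\alpha)$ and all primes $p$.
\end{corollary}

What remains to be proved about abelian varieties concerns only subtori, torsion points and endomorphisms. These do not change under extension of algebraically closed fields, so from now on we may take $\kk=\C$.

\begin{notation}\label{not}
Put $\Lambda=H_1(A,\Z)$ and $H=\Lambda\otimes\C$. For a subtorus $B$, put $\Lambda_B=H_1(B,\Z)$, a direct summand of $\Lambda$, and $H_B=\Lambda_B\otimes\C$. For each prime $p$, fix an isomorphism $\C\cong\overline{\Q}_p$. Let $v_p$ be the resulting valuation on $\C$, with $v_p(p)=1$, and let $R_p$ be its valuation ring.

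Finitely generated torsion-free $R_p$-modules are free, and matrices over $R_p$ have Smith normal forms. When $p$ is fixed, we write $U^\circ=U\cap(\Lambda\otimes R_p)$ for a subspace $U\subseteq H$. This module is free of rank $\dim(U)$, and it is a direct summand of $W^\circ$ whenever $U\subseteq W$.
\end{notation}

\section{Large iterates of self-isogenies: Proof of Theorem~\ref{thm:formula}}

\subsection{The eventual value}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $\Gamma=\Ker(f^\infty)$.

We begin with the upper bound. Given a subtorus $B$, write $B\cap\Gamma=\Delta\oplus\Phi$, where $\Delta\cong\bigoplus_p(\Q_p/\Z_p)^{r_p(B)}$ and $\Phi$ is finite. The group $\Phi$ may raise the rank, so we remove it by moving $B$. Choose $a$ with $f^a(\Phi)=0$, and put $B'=f^a(B)$. Since $f^{-a}(\Gamma)=\Gamma$,
\[
B'\cap\Gamma=f^a(B\cap\Gamma)=f^a(\Delta).
\]
Every finite subgroup of $f^a(\Delta)$ is the image of a finite subgroup of $\Delta$, and so has rank at most $r(B)$. Theorem~\ref{thm:KZ}(1), applied to $B'$, gives $\ed(f^s)\leq\dim(A/B)+r(B)$ for all $s$. Thus $\ed(f^s)\leq e(f)$.

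For the lower bound, put $k=\lceil\log_\ell(n+1)\rceil$ and let $s\geq2nk$. For each $p$, the map $f$ is nilpotent on the $\F_p$-vector space $\Gamma[p]$, which has dimension at most $2n$. So $f^{2n}$ kills $\Gamma[p]$, and hence sends $\Gamma[p^j]$ into $\Gamma[p^{j-1}]$ for all $j\geq1$. It follows that $\Gamma[p^k]\subseteq\Ker(f^s)$.

Let $B$ be the subtorus that Corollary~\ref{cor:lower} attaches to $f^s$. Choose $p\mid\deg(f)$ with $r_p(B)=r(B)$, and put $r=\min\{r(B),n\}$. Then $B\cap\Ker(f^s)$ contains a group $G\cong(\Z/p^k\Z)^r$. As $p^k>n\geq r$, we have $c_p(G)=r-r/p^k>r-1$. Therefore
\[
\ed(f^s)\geq\dim(A/B)+r\geq\min\{\dim(A/B)+r(B),\,n\}\geq e(f),
\]
where $n\geq e(f)$ comes from the zero subtorus. The last assertion of the theorem restates the equality $e(f)=n$.
\end{proof}

\subsection{A finite formula}

Let $A$ be isogenous to $\prod_iA_i^{n_i}$, where the $A_i$ are simple and pairwise non-isogenous. Let $K_i$ be the center of $D_i=\End(A_i)\otimes\Q$, and write $[D_i:K_i]=d_i^2$. Then
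\[
\mathcal E:=\End(A)\otimes\Q\cong\prod_iM_{n_i}(D_i).
\]
Let $P_i\in\cO_{K_i}[x]$ be the reduced characteristic polynomial of the $i$-th component of $f$. For a prime $\fp$ of $K_i$ above $p$, let $\nu_{i,\fp}$ be the multiplicity of $0$ as a root of $P_i\bmod\fp$, and put $w_{i,\fp}=[K_{i,\fp}:\Q_p]/[K_i:\Q]$.

\begin{theorem}\label{thm:closed}
Every self-isogeny $f$ of $A$ satisfies
\[
e(f)=\min_{(b_i)}\ \max_p\ \sum_i\dim(A_i)\Big(b_i+2\sum_{\fp\mid p}w_{i,\fp}\max\Big\{0,\frac{\nu_{i,\fp}}{d_i}-b_i\Big\}\Big),
\]
where the minimum is over all tuples of integers $0\leq b_i\leq n_i$.
\end{theorem}

\begin{proof}
For a complex vector space $S$ on which $f$ acts, let $S^{(p)}$ be the sum of the generalized eigenspaces whose eigenvalue $\lambda$ has $v_p(\lambda)>0$. By Hensel's lemma, $\Lambda\otimes\Z_p=T^+\oplus T^0$, where both summands are $f$-stable, $f$ is nilpotent on $T^+/pT^+$, and $f$ is invertible on $T^0$. The $p$-primary part of $\Ker(f^\infty)$ is $T^+\otimes\Q_p/\Z_p$. The functor $\operatorname{Hom}(\Q_p/\Z_p,-)$ commutes with intersections, so
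\begin{equation}\label{eq:rp}
r_p(B)=\rank_{\Z_p}\big((\Lambda_B\otimes\Z_p)\cap T^+\big)=\dim(H_B\cap H^{(p)}).
\end{equation}

We have $\mathcal E\otimes\C=\prod_{i,\sigma}\End(S_{i,\sigma})$. Here $\sigma$ runs over the embeddings $K_i\to\C$, the space $S_{i,\sigma}$ has dimension $n_id_i$, and $f$ acts on it with characteristic polynomial $\sigma(P_i)$. Since $H_1(A_i^{n_i},\Q)$ is a $K_i$-vector space,
\[
H\cong\bigoplus_{i,\sigma}S_{i,\sigma}^{\oplus m_i},\qquad m_i=\frac{2\dim(A_i)}{d_i[K_i:\Q]} .
\]
A prime $\fp\mid p$ of $K_i$ is induced by $v_p\circ\sigma$ for exactly $[K_{i,\fp}:\Q_p]$ embeddings $\sigma$. For these, $\dim S_{i,\sigma}^{(p)}=\nu_{i,\fp}$.

Fix $(b_i)$, and let $B$ be any subtorus with $A/B$ isogenous to $\prod_iA_i^{b_i}$. By Poincar\'e reducibility, $H_B=\varepsilon H$ for an idempotent $\varepsilon\in\mathcal E$, and $\varepsilon S_{i,\sigma}$ has codimension $b_id_i$ in $S_{i,\sigma}$. By \eqref{eq:rp},
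\begin{equation}\label{eq:generic}
\begin{split}
r_p(B)&=\sum_{i,\sigma}m_i\dim\big(\varepsilon S_{i,\sigma}\cap S_{i,\sigma}^{(p)}\big)\\
&\geq\sum_i\sum_{\fp\mid p}m_i[K_{i,\fp}:\Q_p]\max\{0,\nu_{i,\fp}-b_id_i\}.
\end{split}
\end{equation}

Consider the units $u\in\mathcal E\otimes\C$ for which $u\varepsilon S_{i,\sigma}\cap S^{(p)}_{i,\sigma}$ has the least possible dimension, for all $i$, $\sigma$ and all $p\mid\deg(f)$. They form a nonempty Zariski open set. As $\mathcal E$ is Zariski dense in $\mathcal E\otimes\C$, this set contains some $u\in\mathcal E$. The subtorus defined by $u\varepsilon u^{-1}$ has the same $(b_i)$, and it gives equality in \eqref{eq:generic} for all primes simultaneously. Since $\dim(A/B)=\sum_ib_i\dim(A_i)$, the formula follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
In (1) the only subtori are $0$ and $A$, and $r(A)=\nu(P)$ by \eqref{eq:rp}. In (2) we have $d_1=1$, $P_1=P$ and $\sum_{\fp\mid p}w_{1,\fp}=1$. Hence
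\[
e(f)=\min_{0\leq b\leq n}\big(b+2\max\{0,\nu(P)-b\}\big)=\nu(P).\qedhere
\]
\end{proof}

\section{Small iterates of polarized isogenies: Proof of Theorems~\ref{thm:sharp} and~\ref{thm:half}}

\subsection{Elementary divisors of iterates}

Fix a prime $p$. The first lemma is a version, for minors of every size, of the kind of slope estimate used by Katz for $F$-crystals \cite[\S\S1.4--1.5]{Kat79}.

\begin{lemma}\label{lem:minors}
Let $M$ be a nonsingular $N\times N$ matrix over $R_p$, with eigenvalues $\lambda_1,\dots,\lambda_N$ of valuations $\mu_1\leq\dots\leq\mu_N$. Then every $k\times k$ minor of $M^s$ has valuation at least
\[
(s-N+k)(\mu_1+\dots+\mu_k).
\]
\end{lemma}

\begin{proof}
The ideal generated by these minors does not depend on the basis of $R_p^N$. Choose a complete $M$-stable flag in $\C^N$ with successive eigenvalues $\lambda_1,\dots,\lambda_N$, and intersect it with $R_p^N$. We may thus assume that $M$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_N$. In particular, $\mu_1\geq0$.

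Let $M_{I,J}$ be the minor with rows $I=(i_1<\dots<i_k)$ and columns $J=(j_1<\dots<j_k)$. It vanishes unless $i_a\leq j_a$ for all $a$. Suppose that $i_a=j_a$, and consider a nonzero term $\pm\prod_bM_{i_b,j_{\tau(b)}}$ in its expansion. Triangularity gives $\tau(b)>a$ for $b>a$, and $\tau(a)\geq a$. Hence $\tau(a)=a$, and the term contains the factor $\lambda_{i_a}$. As $i_a\geq a$, we obtain
\[
v_p(M_{I,J})\geq\sum_{a\,:\,i_a=j_a}\mu_a .
\]

By the Cauchy--Binet formula, a $k\times k$ minor of $M^s$ is a sum of products $M_{I_0,I_1}M_{I_1,I_2}\cdots M_{I_{s-1},I_s}$. In a nonzero product, the $a$-th entries of $I_0,\dots,I_s$ form a non-decreasing sequence in $[a,N-k+a]$. This sequence is stationary in at least $s-N+k$ of its $s$ steps, and each such step contributes at least $\mu_a$. Summing over $a$ proves the lemma.
\end{proof}

In the next lemma, $B$ is not assumed to be stable under any iterate of $f$.

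\begin{lemma}\label{lem:key}
Let $f$ be a self-isogeny of $A$. Let $W\subseteq H$ be an $f$-stable subspace of dimension $N$, on which the eigenvalues of $f$ have valuations $\mu_1\leq\dots\leq\mu_N$. Let $s\geq1$ and $t\geq0$ be integers. Suppose that there are real numbers $\delta_1,\delta_2,\dots$ with $\sum_{j=1}^\infty p^{-\delta_j}\leq1$ and
\begin{equation}\label{eq:delta}
\delta_1+\dots+\delta_j\leq(s-N+t+j)(\mu_1+\dots+\mu_{t+j})\qquad(1\leq j\leq N-t).
\end{equation}
Then every subtorus $B$ satisfies
\[
\lceil c_p(B\cap\Ker(f^s))\rceil\geq\dim(W\cap H_B)-t .
\]
\end{lemma}

\begin{proof}
Put $U=W\cap H_B$, $u=\dim(U)$ and $m=2\dim(B)$. We may assume $u>t$.

The group $B\cap\Ker(f^s)$ is isomorphic to the torsion subgroup of the cokernel of $f^s\colon\Lambda_B\to\Lambda$. Let $\gamma_1\leq\dots\leq\gamma_m$ be the valuations of the elementary divisors of this map, and let $x_1,\dots,x_m$ be a corresponding basis of $\Lambda_B$. Then
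\[
c_p(B\cap\Ker(f^s))=\sum_{i=1}^m(1-p^{-\gamma_i}).
\]
Similarly, let $0\leq\beta_1\leq\dots\leq\beta_u$ be the valuations of the elementary divisors of $f^s\colon U^\circ\to W^\circ$, with corresponding basis $w_1,\dots,w_u$ of $U^\circ$.

We claim that $\gamma_{m-u+k}\geq\beta_k$. The complex spans of $x_1,\dots,x_{m-u+k}$ and of $w_k,\dots,w_u$ lie in $H_B$, and their dimensions add up to $m+1$. So they share a nonzero vector $z$, which we scale to be primitive in $\Lambda\otimes R_p$. Consider the least valuation of a coordinate of $f^s(z)$ in a basis of $\Lambda$. Expanding $z$ in the $x_i$ shows that it is at most $\gamma_{m-u+k}$. Expanding $z$ in the $w_i$ shows that it is at least $\beta_k$. The claim follows, and hence
\begin{equation}\label{eq:beta}
c_p(B\cap\Ker(f^s))\geq u-\sum_{k=1}^up^{-\beta_k}.
\end{equation}

The sum $\beta_1+\dots+\beta_k$ is the least valuation of a $k\times k$ minor of $f^s\colon U^\circ\to W^\circ$. Since $U^\circ$ is a direct summand of $W^\circ$, these are among the minors of $f^s|_{W^\circ}$ in a suitable basis. Put $\epsilon_k=0$ for $k\leq t$, and $\epsilon_{t+j}=\delta_j$ for $j\geq1$. Lemma~\ref{lem:minors} and \eqref{eq:delta} give
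\[
\Sigma_k:=\sum_{i=1}^k(\beta_i-\epsilon_i)\geq0\qquad(1\leq k\leq u).
\]
We finish with the standard majorization argument. By convexity of $x\mapsto p^{-x}$ and summation by parts,
\begin{align*}
\sum_{k=1}^u(p^{-\epsilon_k}-p^{-\beta_k})&\geq\log p\cdot\sum_{k=1}^up^{-\beta_k}(\beta_k-\epsilon_k)\\
&=\log p\cdot\Big(p^{-\beta_u}\Sigma_u+\sum_{k<u}(p^{-\beta_k}-p^{-\beta_{k+1}})\Sigma_k\Big)\geq0 .
\end{align*}
Therefore $\sum_kp^{-\beta_k}\leq t+\sum_{j=1}^{u-t}p^{-\delta_j}<t+1$, and \eqref{eq:beta} gives the assertion.
\end{proof}

\subsection{Arbitrary subtori}

In the rest of this section $n=\dim(A)$, and $f$ is a $q$-polarized self-isogeny of $A$. By Lemma~\ref{lem:facts}, it suffices to prove Theorems~\ref{thm:sharp} and~\ref{thm:half} for such $f$. Every eigenvalue $\lambda$ of $f$ on $H$ is an algebraic integer with $\lambda\bar\lambda=q$. Hence
\begin{equation}\label{eq:symmetry}
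v_p(\lambda)+v_p(\bar\lambda)=v_p(q),\qquad 0\leq v_p(\lambda)\leq v_p(q).
\end{equation}

\begin{proposition}\label{prop:all}
Let $p\mid q$ and $1\leq s\leq n$. Every subtorus $B$ satisfies
\[
\lceil c_p(B\cap\Ker(f^s))\rceil\geq s-2\dim(A/B).
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:key} with $W=H$, $N=2n$ and $t=2n-s$. The $\mu_i$ add up to $v_p(\deg f)=nv_p(q)$, and each is at most $v_p(q)$. So
\[
\mu_1+\dots+\mu_{t+j}\geq(t+j-n)v_p(q)\geq j .
\]
The right side of \eqref{eq:delta} is thus at least $j^2$. We may take $\delta_j=2j-1$, for which $\sum_jp^{-\delta_j}\leq2/3$.
\end{proof}

Taking $B=A$ shows in particular that the rank bound of \cite[Theorem~1.8]{LOZ} always holds with $s=n$.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By monotonicity we may assume $s\leq n$. Take $B$ as in Corollary~\ref{cor:lower} for $f^s$, and put $d=\dim(A/B)$. Proposition~\ref{prop:all} gives
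\[
\ed(f^s)\geq d+\max\{0,s-2d\}\geq s/2 .
\]
By Theorem~\ref{thm:formula}, $n/2\leq e(f)\leq n$. Example~\ref{ex:values} realizes every integer in this interval.
\end{proof}

\subsection{Periodic subtori}

For periodic subtori we can remove the factor $2$ from Proposition~\ref{prop:all} by a better choice of $W$.

\begin{lemma}\label{lem:W}
For every prime $p$ there is an $f$-stable subspace $W\subseteq H$ of dimension $n$ with the following properties.
\begin{enumerate}
\item Every eigenvalue $\lambda$ of $f|_W$ satisfies $v_p(\lambda)\geq v_p(q)/2$.
\item Every $f$-periodic subtorus $B$ satisfies $\dim(W\cap H_B)\geq\dim(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=V\oplus\overline V$ be the Hodge decomposition. Define $W$ as the sum of the eigenspaces of $f|_V$ with $v_p(\lambda)\geq v_p(q)/2$ and the eigenspaces of $f|_{\overline V}$ with $v_p(\lambda)>v_p(q)/2$. Then (1) holds. If $w\in V$ is an eigenvector of $f$, exactly one of $w$ and $\bar w$ lies in $W$, by \eqref{eq:symmetry}. So $\dim(W)=n$.

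Suppose that $f^m(B)=B$. Then $H_B=V_B\oplus\overline{V_B}$ with $V_B=V\cap H_B$, and $V_B$ has a basis consisting of $\dim(B)$ eigenvectors of $f^m$. Let $w$ be one of them, with eigenvalue $\theta$. It is a sum of eigenvectors of $f|_V$ whose eigenvalues satisfy $\lambda^m=\theta$. All these eigenvalues have the same valuation $v_p(\theta)/m$. By \eqref{eq:symmetry} again, $w$ or $\bar w$ lies in $W$. Running through the basis gives $\dim(B)$ independent vectors in $W\cap H_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:facts}, every subtorus is $f$-periodic, and we may assume $s\leq n+1$. Choose a prime $p\mid q$ for which $Q=p^{v_p(q)}$ is largest. Then $Q\geq3$ unless $q=2$. Let $W$ be as in Lemma~\ref{lem:W}, and put $t=\max\{0,n-s\}$. The right side of \eqref{eq:delta} is at least
\[
\tfrac12(s-n+t+j)(t+j)\,v_p(q).
\]
We verify the hypothesis of Lemma~\ref{lem:key} in two cases.

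\smallskip
\noindent{\bf Case 1}. $s\neq n$. If $s<n$, then $t\geq1$ and the product $(s-n+t+j)(t+j)$ equals $j(t+j)$. If $s=n+1$, it equals $(j+1)j$. In both situations the displayed quantity is at least $j(j+1)/2$. We take $\delta_j=j$, and $\sum_jp^{-j}\leq1$.

\smallskip
\noindent{\bf Case 2}. $s=n$ and $q\geq3$. The displayed quantity is $j^2v_p(q)/2$. We take $\delta_j=(j-\frac12)v_p(q)$, and
\[
\sum_{j=1}^\infty p^{-\delta_j}=\frac{\sqrt Q}{Q-1}\leq\frac{\sqrt3}{2}<1 .
\]

Now let $B$ be the subtorus that Corollary~\ref{cor:lower} attaches to $f^s$. Lemmas~\ref{lem:key} and~\ref{lem:W}(2) give
\[
\ed(f^s)\geq\dim(A/B)+\dim(B)-t=\min\{s,n\}.
\]

Finally, suppose that every subtorus is $f$-stable, with $q$ arbitrary. Take $B$ as in Corollary~\ref{cor:lower} for $f^n$, and put $b=\dim(B)$. If $b=0$, then $\ed(f^n)=n$. Otherwise $f|_B$ is $q$-polarized. Proposition~\ref{prop:all}, applied to $f|_B$ with $s=b$, shows that $G=\Ker(f^b|_B)$ has $\lceil c_p(G)\rceil\geq b$. Since $G\subseteq B\cap\Ker(f^n)$, we again get $\ed(f^n)=n$.
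\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonuniruled}]
By \cite[Proposition~1.10]{LOZ}, there are an abelian variety $A$, a finite surjection $\sigma\colon A\to X$ and an endomorphism $f_A$ of $A$ such that $\sigma\circ f_A=f\circ\sigma$ and $\ed(f^s)\geq\ed(f_A^s)$ for all $s$. Pulling back the polarization shows that $f_A$ is $q$-polarized. Theorem~\ref{thm:half} gives the first assertion.

Since $1$ is not an eigenvalue of $f_A$, this map has a fixed point, which we take as the origin. All torsion points are then preperiodic. So for every subtorus $B$, preperiodic points are dense in $\sigma(B)$, and the additional hypothesis makes $\sigma(B)$ preperiodic. Each $f_A^j(B)$ is an irreducible component of $\sigma^{-1}(f^j(\sigma(B)))$, so $B$ is preperiodic. Theorem~\ref{thm:sharp} now applies to $f_A$.
\end{proof}

\section{Examples}

The first example extends to all dimensions the construction in \cite[Example~1.3]{LOZ}, which is credited there to discussions with Meng and Xie.

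\begin{example}\label{ex:shift}
Fix $n\geq1$ and $q\geq2$. Put $\pi=\sqrt{-q}$ and $E=\C/\Z[\pi]$, and define
\[
f\colon E^n\to E^n,\qquad (z_1,\dots,z_n)\mapsto(z_2,\dots,z_n,\pi^nz_1).
\]
Then $f^{2n}$ is multiplication by $(-q)^n$. So $f$ is $q$-polarized by Lemma~\ref{lem:facts}(3), and all subtori are periodic. For $s\leq n$, up to a permutation of the factors, $f^s$ is the product of an isogeny of $E^s$ and the identity of $E^{n-s}$. Hence $\ed(f^s)\leq\min\{s,n\}$ for all $s$, and equality holds in Theorem~\ref{thm:sharp}.
\end{example}

\begin{example}\label{ex:simple}
Let $K$ be a CM field of degree $2n$ with a primitive CM type $\Phi$. For instance, take a cyclic CM field with Galois group $\langle\tau\rangle$, and $\Phi=\{1,\tau,\dots,\tau^{n-1}\}$. The elements $\beta$ with $\bar\beta=-\beta$ form a $\Q$-subspace that generates the field $K$. As $K$ has finitely many subfields, one such $\beta$ satisfies $\Q(\beta)=K$. Choose an integer $m\geq2$ for which
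\[
\pi=m\,\frac{1+\beta}{1-\beta}
\]
is an algebraic integer. Then $\Q(\pi)=K$ and $\pi\bar\pi=m^2$.

The abelian variety $A=\C^n/\Phi(\Z[\pi])$ is simple, and $\pi$ defines an $m^2$-polarized self-isogeny $f$ of $A$. The group $\Ker(f^s)\cong\Z[\pi]/\pi^s\Z[\pi]$ is generated by the classes of $1,\pi,\dots,\pi^{s-1}$. Theorems~\ref{thm:KZ}(1) and~\ref{thm:sharp} give
\[
\ed(f^s)=\min\{s,n\}\qquad\text{for all }s\geq1 .
\]
In particular, $\Ker(f)$ is cyclic and $\ed(f)=1$. So \cite[Questions~6.1 and~6.2]{LOZ} have negative answers in every dimension $n\geq2$.
\end{example}

\begin{remark}\label{rem:LOZ}
This construction contradicts some statements about the first iterate in \cite{LOZ}. None of them is used in the present paper.

Taking $\pi=2e^{2\pi i/5}$ in the role of the generator gives a $4$-polarized self-isogeny of a simple abelian surface with kernel $\Z/16\Z$. Thus \cite[Theorems~1.7 and~1.9(2)]{LOZ} fail for surfaces with complex multiplication. The proof of \cite[Proposition~5.16]{LOZ} treats such an endomorphism as a scalar on the tangent space, which it need not be.

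Likewise, the element $(1+2i,\sqrt{-5})$ of $\Q(i)\times\Q(\sqrt{-5})$ gives a $5$-polarized self-isogeny with kernel $\Z/25\Z$, on a surface isogenous to a product of two non-isogenous elliptic curves. This violates the inequality $\ed(f)\geq\frac{p-1}{p}\dim(A)$ in \cite[Theorem~1.6]{LOZ}. The first assertion of that theorem holds with $s=n$, by Theorem~\ref{thm:sharp}.
\end{remark}

The last example uses the matrices of \cite[Example~5.5]{LOZ} as blocks.

\begin{example}\label{ex:values}
Let $E$ be an elliptic curve, and let $0\leq j\leq n/2$. Let $f$ act on $E^n$ by a block diagonal matrix consisting of $j$ companion matrices of $x^2-x+4$ and $n-2j$ entries equal to $2$. Then $f$ is $4$-polarized by Lemma~\ref{lem:facts}(3). The determinant of the matrix is a power of $2$, and its characteristic polynomial is $x^{n-j}(x-1)^j$ modulo $2$. So $e(f)=n-j$ by Corollary~\ref{cor:special}(2).

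On the other hand, the companion matrix of $x^2-2x+8$ defines an $8$-polarized self-isogeny of $E^2$ with $e(f)=2$. The ratio $(-3+\sqrt{-7})/4$ of its eigenvalues is not a root of unity, so $E\times\{0\}$ is not preperiodic. Thus the criterion of Theorem~\ref{thm:formula} is strictly weaker than the hypothesis of Theorem~\ref{thm:LOZ}, even for polarized maps.
\end{example}

\section{Further questions}

\subsection{The case $q=2$}

For $q=2$ the series in Case~2 of the proof of Theorem~\ref{thm:sharp} has sum $\sqrt2>1$, and we obtain only $\ed(f^n)\geq n-1$.

\begin{question}
Let $f$ be a $2$-polarized self-isogeny of an $n$-dimensional abelian variety, all of whose subtori are periodic. Is $f^n$ incompressible?
\end{question}

\subsection{The stabilization index}

By Example~\ref{ex:shift}, the threshold in Theorem~\ref{thm:formula} cannot be replaced by a number smaller than $n$. It equals $2n$ when all prime factors of $\deg(f)$ exceed $n$.

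\begin{question}
Is there an absolute constant $C$ such that $\ed(f^s)=e(f)$ for every self-isogeny $f$ in dimension $n$ and every $s\geq Cn$?
\end{question}

\end{document}
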